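\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\sC}{\mathcal{C}}
\newcommand{\cv}{\mathsf{v}}
\newcommand{\cf}{\mathsf{f}}
\newcommand{\ca}{\mathsf{a}}
\DeclareMathOperator{\df}{def}

\begin{document}

\title{Nearly Strong Embeddings of 2-Connected Graphs in Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Strong Embedding Conjecture asserts that every $2$-connected graph has a cellular embedding in which each vertex $v$ is incident with $\deg(v)$ distinct faces. We prove it up to an additive error of one: every $2$-connected graph has a cellular embedding in which each vertex $v$ is incident with at least $\deg(v)-1$ distinct faces. Any family of edge-disjoint cycles can be prescribed as faces, and in this form the result is best possible. We also show that every $2$-connected Eulerian graph has a cycle double cover whose pseudosurface has at most two sheets at each vertex, and an orientable one with at most four. Four sheets also suffice, without orientability, for all $2$-connected $6$-edge-connected graphs. The proofs construct the gem of the embedding one face at a time, using a theorem on removable cycles that avoid forbidden transitions.
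\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Summary of main results}

An embedding of a graph in a surface is \emph{strong}, or \emph{closed $2$-cell}, if it is cellular and every face is bounded by a cycle. The Strong Embedding Conjecture \cite{Hag,Jae} says that every $2$-connected graph has a strong embedding in some surface. It is now known for cubic graphs, by the Cycle Double Cover Theorem, but it is open in general \cite{Oum}.

In a cellular embedding there are $\deg(v)$ corners around a vertex $v$, and each belongs to a face. Define the \emph{defect} of $v$ to be $\deg(v)$ minus the number of distinct faces incident with $v$. An embedding of a $2$-connected graph is strong exactly when all defects are $0$. The smallest possible failure at $v$ is defect $1$, where one face visits $v$ twice and no other face visits $v$ more than once. We show that nothing worse is ever needed, however large or uneven the degrees are.

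\begin{maintheorem}
Every $2$-connected graph $G$ has a cellular embedding in which every vertex has defect at most $1$. Moreover, given a family $\sC$ of edge-disjoint cycles of $G$ and a vertex $r$, the embedding can be chosen so that every cycle of $\sC$ bounds a face and $r$ has defect $0$.
\end{maintheorem}

This does not prove the Strong Embedding Conjecture, and for cubic graphs its first sentence is weaker than the Cycle Double Cover Theorem. Its content concerns vertices of large degree. To our knowledge, no bound on the defect that is independent of the degree was previously known for all $2$-connected graphs. With prescribed faces the bound $1$ cannot be improved.

As a consequence, every $2$-connected graph is very close to a graph that satisfies the conjecture.

\begin{theoremA}
Every $2$-connected graph $G$ can be obtained from a graph with a strong embedding by contracting a matching and then deleting some parallel copies of edges of $G$. If $G$ is Eulerian, no deletions are needed.
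\end{theoremA}

There is a second way to approximate a strong embedding, in which we keep the faces as cycles and relax the surface. A \emph{cycle double cover} is a list of cycles that contains every edge exactly twice. It is \emph{orientable} if the cycles can be directed so that each edge is used once in each direction. Attaching a disk along each cycle gives a pseudosurface, in which a neighborhood of a vertex $v$ consists of one or more disks with their centers identified. We call these disks the \emph{sheets} at $v$. A strong embedding is a cycle double cover with one sheet at every vertex, while a general cycle double cover may have $\lfloor \deg(v)/2\rfloor$ sheets at $v$.

\begin{theoremB}
Let $G$ be a $2$-connected graph.
\begin{enumerate}[label=\rm(\alph*)]\setlength{\itemsep}{0pt}
\item If $G$ is Eulerian, then every cycle decomposition of $G$ extends to a cycle double cover with at most two sheets at each vertex.
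\item If $G$ is Eulerian, then every cycle decomposition of $G$ extends to an orientable cycle double cover with at most four sheets at each vertex.
\item If $G$ has a nowhere-zero $3$-flow, and in particular if $G$ is $6$-edge-connected, then $G$ has a cycle double cover with at most four sheets at each vertex.
\end{enumerate}
\end{theoremB}

After reviewing earlier work, in Section \ref{sec:prelim} we translate these problems into questions about pairs of transition systems. Section \ref{sec:removable} proves the removable cycle theorem on which everything rests. Section \ref{sec:separations} gives reductions for cutvertices and for vertices of small degree. Section \ref{sec:proofs} combines these tools and deduces the results above. Section \ref{sec:examples} shows which parts of the results are sharp, and Section \ref{sec:conclusion} describes what remains open.

\subsection{Historical background}

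Three lines of research are relevant here. The first asks which graphs have an embedding with a given property. Dunshee and Ellingham \cite{DE} answered this for each of the seven properties in their Fano framework, which include orientability, directability, and $2$-face-colorability. Those properties are parity conditions on the gem of the embedding, in the sense of Lins \cite{Lins}. Being strong can also be read from the gem. Ellingham and Zha \cite{EZ17} studied it in terms of \emph{bad vertex/face pairs}, which are pairs incident more than once. In that language, our embeddings put each vertex in at most one bad pair, with exactly two incidences.

Strong embeddings are known to exist for $2$-connected graphs with no $K_5$-minor \cite{Zhang}, with no $V_8$-minor \cite{RZ}, or embeddable with at most five crosscaps \cite{Zha}. The orientable form of the conjecture holds for projective-planar cubic graphs \cite{EZ11}. The closest approximate result that we know is due to Ghanbari and \v{S}\'amal \cite{GS}, who found embeddings of cubic graphs with few \emph{singular} edges, meaning edges with the same face on both sides. In July 2026 OpenAI announced a proof of the Cycle Double Cover Conjecture; see Oum's exposition \cite{Oum}. That proof first splits vertices to reduce to the cubic case, so it gives no control over the number of sheets at a vertex of large degree. We do not use it.

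The second line concerns cycle decompositions that avoid a given set of transitions. Fleischner \cite{Fle80} treated planar graphs, Fan and Zhang \cite{FZ} treated graphs with no $K_5$-minor, and Ulyanov \cite{Uly} recently proved Sabidussi's conjecture, where the transitions come from an Euler circuit. There are infinitely many highly nontrivial obstructions in general \cite{HH}. For embeddings we need more than avoidance: at each vertex the old and new transitions together must form a single cycle.

The third line concerns \emph{removable cycles}, whose edges can be deleted without destroying $2$-connectivity. Mader \cite{Mad} and Jackson \cite{Jac} found these in $2$-connected simple graphs of minimum degree at least $4$. Goddyn, van den Heuvel, and McGuinness \cite{GHM} studied multigraphs. Building a cover by removing one cycle at a time is a standard strategy, used for example by Alspach, Goddyn, and Zhang \cite{AGZ}. Our removable cycle theorem uses an extremal argument of the kind familiar from this literature, together with theorems of Yeo \cite{Yeo} and Haxell \cite{Hax}.

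\section{Graphs, Transition Systems, and Gems}\label{sec:prelim}

\subsection{Graphs}

Graphs are finite and may have loops and multiple edges. Each edge consists of two \emph{half-edges}, and $H(v)$ denotes the set of half-edges at $v$. A graph is \emph{$2$-connected} if it is connected and loopless, has at least two edges, and has no cutvertex. Cycles may have length $1$ or $2$, and a \emph{circuit} is a closed trail. Degree and connectivity in a digraph refer to the underlying graph.

Most of our arguments are carried out in two settings at once.
\begin{enumerate}[label=\rm(\roman*)]\setlength{\itemsep}{0pt}
\item In the \emph{undirected setting}, a vertex is \emph{even} if its degree is even. We put $d=4$.
\item In the \emph{directed setting}, all graphs are digraphs, all cycles are directed cycles, and a vertex is \emph{even} if its indegree equals its outdegree. We put $d=8$.
\end{enumerate}
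In both settings a graph is \emph{even} if all its vertices are even, and an even graph decomposes into cycles. Summing over the vertices gives the following.

\begin{observation}\label{lastvertex}
In either setting, if all vertices of a graph except possibly one are even, then the graph is even.
\end{observation}

\subsection{Transition systems}

A \emph{transition} at $v$ is an unordered pair of distinct elements of $H(v)$. A \emph{transition system} $S$ of an even graph $X$ consists of a partition $S_v$ of $H(v)$ into transitions, for each vertex $v$. Following the transitions partitions $E(X)$ into circuits, the \emph{circuits of $S$}. Conversely, a decomposition into circuits determines a transition system. In the directed setting we do not require transitions to respect directions.

The \emph{defect} $\df_v(S)$ is $\frac12\deg_X(v)$ minus the number of circuits of $S$ that contain $v$. Given two transition systems $S$ and $T$, their \emph{link} at $v$ is the graph with vertex set $H(v)$ and edge set the disjoint union of $S_v$ and $T_v$. Its components are cycles, and we let $\sigma_v(S,T)$ be the number of them.

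Suppose that $C$ is a cycle of $X$ that uses no transition of $T$. We define a transition system $T-C$ of $X-E(C)$ as follows. If $C$ uses the transition $\{e,f\}$ at $v$, then $T_v$ contains distinct transitions $\{e,e'\}$ and $\{f,f'\}$. Replace these two by $\{e',f'\}$, and leave all other transitions alone.

\begin{observation}\label{peel}
Let $S'$ be a transition system of $X-E(C)$, and let $S$ be obtained by adding the transitions of $C$. Then $\sigma_v(S,T)=\sigma_v(S',T-C)$ and $\df_v(S)=\df_v(S')$ for every vertex $v$.
\end{observation}

Indeed, at a vertex of $C$ the link changes only by replacing the edge $e'f'$ with the path $e'eff'$. Half the degree and the number of circuits both increase by one.

\subsection{Gems from transition systems}\label{ss:gems}

A \emph{gem} is a cubic graph, properly edge-colored with $\cv$, $\cf$, and $\ca$, in which the cycles colored with $\cv$ and $\cf$ have length $4$. Every gem represents a cellularly embedded graph. Its edges correspond to these $4$-cycles, its vertices to the cycles colored with $\cv$ and $\ca$ (\emph{v-gons}), and its faces to the cycles colored with $\cf$ and $\ca$ (\emph{f-gons}). See \cite{DE,Lins}.

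Let $G$ be $2$-connected. Form $2G$ by replacing each edge with two parallel edges, its \emph{sides}. Let $T^0$ be the transition system of $2G$ that pairs the two copies of each half-edge of $G$. Any transition system $S$ of $2G$ gives a gem whose vertices are the half-edges of $2G$. The pairs of $T^0$ are joined in color $\cv$, the two halves of each side in color $\cf$, and the pairs of $S$ in color $\ca$. The v-gons are the components of the links, and the f-gons are the circuits of $S$. Hence we have the following.

\begin{observation}\label{gem}
Let $S$ be a transition system of $2G$.
\begin{enumerate}[label=\rm(\alph*)]\setlength{\itemsep}{0pt}
\item If $\sigma_v(S,T^0)=1$ for all $v$, then the circuits of $S$ project to the face boundaries of a cellular embedding of $G$, in which $v$ has defect $\df_v(S)$.
\item If every circuit of $S$ projects to a cycle of $G$, then these cycles form a cycle double cover with $\sigma_v(S,T^0)$ sheets at $v$.
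\end{enumerate}
\end{observation}

\subsection{Outline of the method}

We look for $S$ by deleting one cycle at a time, as in Observation \ref{peel}. While all degrees are large, we can choose the cycle so that the remaining graph is $2$-connected. When the degree of a vertex falls to $4$, we choose its last two transitions and split it into two vertices of degree $2$. Those two transitions may end up in the same circuit. This is the only source of defect, and it occurs at most once at each vertex.

Splitting may create cutvertices, and we cannot allow a cutvertex to acquire a defect in each of its blocks. For this reason the induction keeps one chosen vertex, the \emph{root}, free of defect.

\section{Removable Cycles}\label{sec:removable}

Throughout this section each graph comes with a set of pairwise disjoint \emph{forbidden} transitions. A subgraph inherits those that it contains. A cycle is \emph{good} if it uses no forbidden transition.

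\subsection{Existence of good cycles}

We use two known results.

\begin{theorem}[Yeo \cite{Yeo}]\label{yeo}
Suppose an edge-colored graph $W$ has no cycle in which every two consecutive edges have different colors. Then $W$ has a vertex $y$ such that no component of $W-y$ is joined to $y$ by edges of more than one color.
\end{theorem}

\begin{theorem}[Haxell \cite{Hax}]\label{haxell}
If the vertices of a graph of maximum degree at most $k$, where $k\ge1$, are partitioned into classes of size at least $2k$, then some independent set contains one vertex from each class.
\end{theorem}

\begin{corollary}\label{yeocor}
Let $W$ be a connected loopless undirected graph with at least one edge and no good cycle. Then either $W$ has a cutedge, or $W$ has a vertex $y$ such that each component of $W-y$ is joined to $y$ by at most two edges.
\end{corollary}

\begin{proof}
Subdivide every edge once, so that the new edges are the half-edges of $W$. Give two half-edges the same color exactly when they form a forbidden transition, and apply Theorem \ref{yeo}. If $y$ subdivides an edge, then its two incident edges have different colors, so that edge is a cutedge. Otherwise $y$ is as stated, because each color is used at most twice.
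\end{proof}

\begin{lemma}\label{goodcycle}
In either setting, let $W$ be a connected loopless even graph with at least one edge. If all vertices of $W$, with at most one exception, have degree at least $d$, then $W$ has a good cycle.
\end{lemma}

\begin{proof}
First consider the undirected setting, and take a counterexample $W$ with as few edges as possible. Suppose $W$ has a cutvertex. Then it has at least two endblocks, and in one of them every vertex other than the cutvertex has degree at least $4$. That endblock is even by Observation \ref{lastvertex}, so it is a smaller counterexample. Hence $W$ is $2$-connected, and Corollary \ref{yeocor} gives a vertex $z$ of degree $2$. All other vertices have degree at least $4$. The neighbors $a$ and $b$ of $z$ are distinct, since otherwise $a$ would be a cutvertex.

The graph $W'=W-z$ is connected, has minimum degree at least $3$, and has $a$ and $b$ as its only vertices of odd degree. Suppose that $W'$ has a cutedge $g$. By parity, each component of $W'-g$ contains one of $a$ and $b$. Let $W_a$ be the component containing $a$. Exactly two edges of $W$ leave $W_a$, namely $g$ and $az$. Keep $W_a$ and these two edges, attach their outer ends to a single new vertex, and forbid the transition at that vertex. A good cycle of the resulting graph would lie in $W_a$. So this is a smaller counterexample, a contradiction.

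By Corollary \ref{yeocor}, therefore, $W'$ has a vertex $y$ joined to each component of $W'-y$ by at most two edges. There are at least two components, since $y$ has degree at least $3$ in $W'$. Each contains $a$ or $b$, since $y$ is not a cutvertex of $W$. Thus there are exactly two components and $y\notin\{a,b\}$. Now $y$ has degree at least $4$ in $W'$, so it sends exactly two edges to each component. But then exactly three edges of $W$ leave the component containing $a$, which is impossible in an even graph.

Now consider the directed setting. Let $z$ be a vertex such that all other vertices have outdegree at least $4$. Define a graph $\Gamma$ whose vertices are the edges of $W$, joining $e$ and $f$ when the head of $e$ and the tail of $f$ form a forbidden transition. Then $\Gamma$ is loopless and has maximum degree at most $2$.

Take four disjoint copies of $\Gamma$. For each $v\ne z$ and each copy, let the edges leaving $v$ form one class. Let the edges leaving $z$, in all four copies together, form one more class. Every class has size at least $4$, so Theorem \ref{haxell} applies. In the copy containing the representative of the last class, we have selected one edge leaving each vertex of $W$, and no two selected edges are adjacent in $\Gamma$. The selected edges contain a directed cycle, which is good.
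\end{proof}

\subsection{Preserving 2-connectivity}

\begin{theorem}\label{removable}
In either setting, let $X$ be a $2$-connected even graph, and let $r\in V(X)$. If every vertex other than $r$ has degree at least $d+2$, then $X$ has a good cycle $C$ such that the spanning subgraph $X-E(C)$ is $2$-connected.
\end{theorem}

\begin{proof}
Consider the $2$-connected subgraphs $K$ containing $r$ for which $X-E(K)$ has a good cycle. Any cycle through $r$ is such a subgraph, by Lemma \ref{goodcycle} applied to a nontrivial component of what remains. Choose $K$ with as many edges as possible. If $K$ is spanning, then any good cycle of $X-E(K)$ is as required. So assume that $V(K)\ne V(X)$, and put $Y=X-E(K)$.

Let $C$ be any good cycle of $Y$. We claim that
\begin{equation}\label{star}
\text{each component of $Y-E(C)$ contains at most one vertex of $K$.}
\end{equation}
Otherwise the underlying graph of $Y-E(C)$ has a path joining distinct vertices of $K$, with no internal vertex in $K$. Adding this path to $K$ gives a larger $2$-connected subgraph that is edge-disjoint from $C$, contrary to the choice of $K$.

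In $Y-E(C)$, every vertex outside $K$ is even and has degree at least $d$. So by \eqref{star} and Observation \ref{lastvertex}, both $Y-E(C)$ and $Y$ are even, and Lemma \ref{goodcycle} applies to every component of $Y-E(C)$ that has an edge.

Since $X$ is $2$-connected and $K$ is not spanning, some component of $Y$ contains two distinct vertices $a,b$ of $K$. For a good cycle $C$ of $Y$, let $Q_a(C)$ and $Q_b(C)$ be the components of $Y-E(C)$ containing $a$ and $b$. These are distinct by \eqref{star}, and hence each of them meets $C$.

No good cycle $C$ of $Y$ contains both $a$ and $b$. To see this, take a component of $Y-E(C)$ that contains a vertex outside $K$. It contains a good cycle $C'$, and $C$ lies in a single component of $Y-E(C')$. Now apply \eqref{star} to $C'$.

We may therefore assume, exchanging $a$ and $b$ if necessary, that $Q_b(C)$ has an edge for some good cycle $C$ of $Y$. Among such cycles, choose $C$ so that $Q_b(C)$ has as few edges as possible. By Lemma \ref{goodcycle} there is a good cycle $C'$ in $Q_b(C)$. If $\deg_Y(b)=2$, we forbid the unique transition at $b$ before applying the lemma, so that $C'$ avoids $b$. In every case, then, $Q_b(C')$ has an edge.

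The graph $Q_a(C)\cup C$ is connected and edge-disjoint from $C'$, so it lies in $Q_a(C')$. Hence $Q_b(C')$ contains no edge of $C$, and so it is contained in $Q_b(C)-E(C')$. This contradicts the choice of $C$.
\end{proof}

\section{Separations}\label{sec:separations}

Our induction requires a condition weaker than $2$-connectivity.

\begin{definition}
Let $T$ be a transition system of an even graph $X$. A set $A\subseteq E(X)$ is a \emph{separation at $z$} if
\begin{enumerate}[label=\rm(\alph*)]\setlength{\itemsep}{0pt}
\item each vertex other than $z$ has all or none of its half-edges in $A$, and
\item the half-edges of $A$ at $z$ form a nonempty proper subset of $H(z)$ that is a union of transitions of $T_z$.
\end{enumerate}
The pair $(X,T)$ is \emph{admissible} if $X$ is connected, has an edge, and has no separation at any vertex.
\end{definition}

The complement of a separation is a separation. If $X$ is connected, a \emph{branch} at $z$ is either a loop at $z$, or a component of $X-z$ together with $z$ and the edges joining it to $z$. Branches are even by Observation \ref{lastvertex}, and condition (a) says that $A$ is a union of branches. In particular, if $X$ is $2$-connected then $(X,T)$ is admissible for every $T$.

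\subsection{Vertices with more than one branch}

\begin{lemma}\label{cutvertex}
Let $(X,T)$ be admissible, and suppose that there are at least two branches at $v$. Let $X_2$ be one of them, and let $X_1$ be the union of the others. There is a transition system $T^1$ of $X_1$, agreeing with $T$ away from $v$, with the following properties.
\begin{enumerate}[label=\rm(\alph*)]\setlength{\itemsep}{0pt}
\item The pair $(X_1,T^1)$ is admissible.
\item For every transition system $S^1$ of $X_1$ there is an admissible pair $(X_2,T^2)$, with $T^2$ agreeing with $T$ away from $v$, such that
\[
\sigma_v(S^1\cup S^2,T)\le\sigma_v(S^1,T^1)
\]
for every transition system $S^2$ of $X_2$ with $\sigma_v(S^2,T^2)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A separation of $X_1$ or $X_2$ at a vertex other than $v$ would extend to a separation of $X$, by putting the rest of $X$ on the same side as $v$. So we need to check admissibility only at $v$. Let $H_i$ be the set of half-edges of $X_i$ at $v$.

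Form an auxiliary graph with one vertex for each branch at $v$, and one edge for each transition of $T_v$, joining the branches that contain its two elements. All its degrees are even, and it is connected because there is no separation at $v$. An Euler circuit of this graph gives a perfect matching $N$ of $H(v)$ such that each pair of $N$ lies within one branch and $N\cup T_v$ is a single cycle. Write $N=N_1\cup N_2$, where $N_i$ is a perfect matching of $H_i$.

Deleting $N_1$ from this cycle leaves disjoint paths whose ends are exactly the elements of $H_1$. Let $T^1_v$ pair the two ends of each path. Then $N_1\cup T^1_v$ is a single cycle. A separation of $(X_1,T^1)$ at $v$ would give a nonempty proper subset of $H_1$ closed under both $N_1$ and $T^1_v$. This is impossible, which proves (a).

Now let $S^1$ be given, and put $s=\sigma_v(S^1,T^1)$. The graph $S^1_v\cup T_v\cup N_2$ on $H(v)$ is a subdivision of the link of $S^1$ and $T^1$ at $v$, so it consists of $s$ cycles. Deleting $N_2$ leaves at most $s-1$ cycles, together with paths whose ends are exactly the elements of $H_2$. Let $T^2_v$ pair the two ends of each of these paths. Since $X_2$ has only one branch at $v$, the pair $(X_2,T^2)$ is admissible. If $\sigma_v(S^2,T^2)=1$, then $S^2_v$ joins all the paths into one cycle, which proves (b).
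\end{proof}

\subsection{Splitting a vertex}

Let $x$ have degree at least $4$. For distinct $e,f\in H(x)$, let $X^{ef}$ be obtained by moving $e$ and $f$ to a new vertex of degree $2$. There can be no separation at a vertex of degree $2$. Separations of $X^{ef}$ at a vertex $z\in V(X)-\{x\}$ are defined using $T_z$. The next result is an analog of Fleischner's splitting lemma \cite{Fle90}.

\begin{lemma}\label{splitting}
Suppose that $(X,T)$ has no separation at any vertex other than $x$, and let $e,f,g\in H(x)$ be distinct. Then at least one of $X^{ef}$ and $X^{eg}$ has no separation at any vertex other than $x$.
\end{lemma}

\begin{proof}
Suppose that $A$ and $B$ are such separations of $X^{ef}$ and $X^{eg}$, respectively. Neither is a separation of $X$. So, taking complements if necessary, we may assume that among the half-edges of $X$ at $x$, the set $A$ contains exactly $e$ and $f$, and $B$ contains exactly $e$ and $g$.

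At each vertex $u\ne x$ of $X$, the half-edges of $A$ form a union of transitions of $T_u$, and so do the half-edges of $B$. Hence the subgraph of $X$ with edge set $A\cap B$ has even degree at $u$. But it has degree $1$ at $x$, which is impossible.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Arbitrary transition systems}

\begin{theorem}\label{general}
Let $(X,T)$ be admissible, and let $r\in V(X)$.
\begin{enumerate}[label=\rm(\alph*)]\setlength{\itemsep}{0pt}
\item In the undirected setting, $X$ has a transition system $S$ such that $\sigma_v(S,T)=1$ and $\df_v(S)\le1$ for every vertex $v$, and $\df_r(S)=0$.
\item In the directed setting, $X$ has a decomposition into directed cycles whose transition system $S$ satisfies $\sigma_v(S,T)\le4$ for every vertex $v$, and $\sigma_r(S,T)=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove both parts by induction on $\sum_v(\deg(v)-1)=2|E(X)|-|V(X)|$, and we call $r$ the root. The result is trivial if $X$ is a single loop.

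\smallskip
\noindent\emph{Case 1: there are at least two branches at some vertex $v$.}
Choose $X_1$ and $X_2$ as in Lemma \ref{cutvertex}, with $r\in V(X_1)$. Apply induction to $(X_1,T^1)$ with root $r$ to obtain $S^1$. Then apply induction to the corresponding pair $(X_2,T^2)$ with root $v$ to obtain $S^2$. Let $S=S^1\cup S^2$.

The circuits of $S$ are those of $S^1$ and $S^2$, and the required conditions are inherited at all vertices other than $v$. At $v$ we have $\sigma_v(S,T)\le\sigma_v(S^1,T^1)$. In part (a) we also have $\df_v(S)=\df_v(S^1)+\df_v(S^2)=\df_v(S^1)$. So the conditions hold at $v$, whether or not $v=r$.

\smallskip
From now on we may assume that $X$ is $2$-connected.

\smallskip
\noindent\emph{Case 2: some vertex $x\ne r$ has degree $2$.}
Suppress $x$. The resulting graph is $2$-connected or a single loop, so induction applies. Restoring $x$ gives the required $S$.

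\smallskip
\noindent\emph{Case 3: some vertex $x\ne r$ satisfies $4\le\deg(x)\le d$.}
We split $x$ into vertices of degree $2$. Any graph obtained in this way is connected, because $X-x$ is connected and there are no loops at $x$.

In part (a), $\deg(x)=4$. Write $T_x=\{\{e,e'\},\{f,g\}\}$. By Lemma \ref{splitting} and symmetry, we may assume that $X^{ef}$ is admissible, with the unique transitions at its two new vertices of degree $2$ and with $T$ elsewhere. Apply induction, and regard the resulting transition system as a transition system $S$ of $X$. Links and defects at vertices other than $x$ are unchanged. At $x$ we have $S_x=\{\{e,f\},\{e',g\}\}$, so the link is a $4$-cycle. Also $\df_x(S)\le1$, since $\deg(x)=4$.

In part (b), apply Lemma \ref{splitting} with $e$ directed into $x$, and $f$ and $g$ directed out of $x$. Repeat until $x$ has degree $2$. This gives an admissible pair whose digraph is even, and induction decomposes it into directed cycles. In $X$ these become directed circuits that repeat no vertex except possibly $x$. Cut each of them into directed cycles at its visits to $x$. This changes transitions only at $x$, where $\sigma_x(S,T)\le\frac12\deg(x)\le4$.

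\smallskip
\noindent\emph{Case 4: every vertex other than $r$ has degree at least $d+2$.}
Forbid the transitions of $T$. By Theorem \ref{removable} there is a good cycle $C$ such that $X-E(C)$ is $2$-connected. Apply induction to $(X-E(C),T-C)$ with root $r$, and then add $C$ using Observation \ref{peel}.
\end{proof}

\subsection{Embeddings and cycle double covers}

Let $G$ be $2$-connected, and let $\sC$ be a family of edge-disjoint cycles of $G$. Lift each cycle of $\sC$ to $2G$ by choosing one side of each of its edges. Starting from $(2G,T^0)$, delete these cycles one at a time as in Section \ref{sec:prelim}. When we reach a cycle $C$, each of its half-edges is still paired with the other copy of the same half-edge of $G$. So $C$ uses no current transition, and the deletion is allowed.

Call the resulting pair $(X_\sC,T_\sC)$. The graph $X_\sC$ contains at least one side of every edge of $G$. Hence it is $2$-connected, and the pair is admissible.

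\begin{proof}[Proof of the Main Theorem]
Apply Theorem \ref{general}(a) to $(X_\sC,T_\sC)$ with root $r$, and add back the cycles of $\sC$. By Observation \ref{peel} we obtain a transition system $S$ of $2G$ with $\sigma_v(S,T^0)=1$ and $\df_v(S)\le1$ for all $v$, and with $\df_r(S)=0$. Observation \ref{gem}(a) gives the embedding.
\end{proof}

If $G$ is Eulerian and $\sC$ is a cycle decomposition, then every edge has a face from $\sC$ on exactly one side. So in this case the embedding is $2$-face-colorable and has no singular edge.

\begin{proof}[Proof of Theorem A]
Take an embedding from the Main Theorem, with no singular edge if $G$ is Eulerian. Alongside each singular edge insert a parallel edge, so that the two bound a new face of degree $2$. This changes no defects and leaves no singular edges.

Let $v$ have defect $1$, and let $F$ be the face with two corners at $v$. These corners are not consecutive around $v$, because no edge is singular. So we can choose a corner in each of the two intervals between them. The chosen corners belong to faces $F'$ and $F''$, and $F$, $F'$, and $F''$ are distinct. Split $v$ along the chosen corners into two vertices, joined by a new edge with $F'$ and $F''$ on its sides. Each new vertex receives one corner of $F$, so both have defect $0$. No other defect changes, and no singular edge is created.

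Doing this at every vertex of defect $1$ gives a strong embedding. The edges created by the splittings form a matching, and contracting it gives $G$ together with the inserted parallel edges.
\end{proof}

\begin{proof}[Proof of Theorem B]
In each part we decompose a graph $X_\sC$ into cycles that project to cycles of $G$. By Observations \ref{peel} and \ref{gem}(b), adding $\sC$ then gives a cycle double cover with $\sigma_v(S,T_\sC)$ sheets at $v$, where $S$ is the transition system of the decomposition.

(a) Let $\sC$ be the given decomposition, so that $X_\sC$ is a copy of $G$. Take $S$ from Theorem \ref{general}(a). As long as some circuit visits a vertex $v$ twice, cut it at $v$ into two circuits. This makes the defect at $v$ zero and increases no defect, so it happens at most once at each vertex. It replaces two edges of the link at $v$, which was a single cycle, and changes no other link. Hence we finish with a cycle decomposition for which each link has at most two components.

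(b) Direct each cycle of the given decomposition $\sC$. This makes $G$, and its copy $X_\sC$, into an even digraph. Apply Theorem \ref{general}(b). Traversing the cycles of $\sC$ forwards and the new cycles backwards uses every edge once in each direction.

(c) A nowhere-zero $3$-flow can be described as a direction of $G$ and a flow $\varphi$ with values in $\{1,2\}$. Every vertex is incident with an even number of edges of value $1$. So, ignoring directions, those edges decompose into a family $\sC$ of cycles. The graph $X_\sC$ contains exactly $\varphi(e)$ sides of each edge $e$. Directing these sides in the same way as $e$ gives an even digraph, and we apply Theorem \ref{general}(b). A directed cycle cannot use two sides of one edge, since they have the same tail. So it projects to a cycle of $G$. Finally, every $6$-edge-connected graph has a nowhere-zero $3$-flow, by a theorem of Lov\'asz, Thomassen, Wu, and Zhang \cite{LTWZ}.
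\end{proof}

If we pull apart the sheets in part (b), we obtain a strongly embedded graph that is orientable, directable, and $2$-face-colorable. These three properties form a line in the Fano framework of \cite{DE}.

\section{Examples}\label{sec:examples}

\subsection{A defect cannot always be avoided}\label{ss:k5}

We use a standard example from the theory of compatible decompositions. Let $G=K_5$, and let $\sC$ consist of two edge-disjoint $5$-cycles. Suppose that $\sC$ extends to a cycle double cover with one sheet at each vertex. The remaining cycles decompose $K_5$. None of them uses a transition of $\sC$, since that would close off a sheet. So each alternates between the two $5$-cycles, has even length, and is therefore a $4$-cycle. This is impossible, because $K_5$ has ten edges.

Thus no strong embedding of $K_5$ has both cycles as faces. The bound $1$ in the Main Theorem with prescribed faces is therefore best possible, as are the bounds in Theorem \ref{general}(a) and Theorem B(a). The best constant in Theorem B(b) is $2$, $3$, or $4$.

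\subsection{Cutvertices must be excluded}

The star $K_{1,k}$ has one face in every cellular embedding, so its center has defect $k-1$. The Eulerian graph formed by $k$ triangles with one common vertex has a unique cycle double cover, which has $k$ sheets at that vertex. So neither the defect nor the number of sheets is bounded for connected graphs in general.

\section{Conclusion}\label{sec:conclusion}

Our proof creates defect only in Case 3 of Theorem \ref{general}. Subsection \ref{ss:k5} shows that this cannot be avoided for arbitrary transition systems, even on $4$-connected graphs. A proof of the Strong Embedding Conjecture along these lines would therefore have to keep some information about the initial system $T^0$ while faces are removed.

Two intermediate questions remain. The first is whether every $2$-connected graph has a cycle double cover with a bounded number of sheets at each vertex. This would strengthen the Cycle Double Cover Theorem, and Theorem B(c) gives it for graphs with a nowhere-zero $3$-flow.

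The second is whether every $2$-connected graph has an \emph{orientable} embedding with bounded defect. Theorem \ref{removable} already supplies directed removable cycles. The difficulty is in Case 3, where a splitting that respects directions and preserves admissibility may disconnect the link at the vertex being split.

\end{document}
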